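\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title[An elementary proof of Arreche's criterion]{An elementary proof of
Arreche's criterion for differential transcendence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\eta$ satisfy $\delta^2\eta=p\,\delta\eta$ and $\delta\eta\neq0$, where
$\delta=d/dx$ and $p$ is a rational function of $x$ over a field with a
parametric derivation $\partial$. Using parameterized Picard-Vessiot theory,
Arreche proved that $\eta$ is $\partial$-transcendental exactly when neither
$\delta Y=\partial p$ nor $\delta Y+pY=1$ has a rational solution. We give a
short proof that uses only polynomials and linear algebra. The coefficient
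field need not be differentially closed, and the sufficiency of the two
conditions holds over every field of characteristic zero with two commuting
derivations.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

As a function of $x$, the incomplete Gamma function
$\gamma(t,x)=\int_0^x s^{t-1}e^{-s}\,ds$ is a solution of
\begin{equation}\label{eq:main}
\delta^2Y=p\,\delta Y,
\end{equation}
with $\delta=\frac{\partial}{\partial x}$ and $p=\frac{t-1}{x}-1$. Johnson,
Reinhart and Rubel \cite[Thm.~2]{JRR} showed that it satisfies no algebraic
differential equation in the other variable.

\begin{thm}\label{gamma}
The functions $\gamma,\frac{\partial\gamma}{\partial t},
\frac{\partial^2\gamma}{\partial t^2},\dots$ are algebraically independent
over $\mathbb{C}(t,x)$.
\end{thm}

Arreche \cite[Thm.~3.2]{Arreche} extended this to a necessary and sufficient
criterion for the solutions of \eqref{eq:main}, for every rational function
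$p$. His proof rests on the parameterized Galois correspondence \cite{CS},
Cassidy's classification of the differential algebraic subgroups of
$\mathbb{G}_a$ and $\mathbb{G}_m$ \cite{Cassidy}, the Kolchin-Ostrowski
theorem, a lemma of Hardouin and Singer \cite[Lem.~3.6]{HS}, and Singer's
restrictions on the groups that occur as parameterized Galois groups
\cite{Singer}. Hardouin, Minchenko and Ovchinnikov \cite{HMO} later obtained a
criterion for inhomogeneous equations of higher order, by way of the
representation theory of differential algebraic groups. We will prove
Arreche's criterion (Theorem~\ref{main}) without any of these results.

The idea is to replace a solution $\eta$ of \eqref{eq:main} by
$r=\eta/\delta\eta$, which satisfies $\delta r+pr=1$. A minimal algebraic
relation $P$ among the parametric derivatives of $r$ satisfies
$\delta P+kpP=0$, where $k=\deg P$. Differentiating $P$ with respect to its
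highest variable gives a solution of the same equation with $k-1$ in place
of $k$. The new polynomial need not vanish at $r$, but this does not matter.
We continue down to $k=1$, where $P$ is linear, and its coefficients then
solve one of the two equations in the criterion. The converse is a dimension
count.

The individual devices are classical. The use of a minimal relation goes back
to H\"older's theorem on the Gamma function and to Ostrowski's proof of it
\cite{Holder,Ostrowski}, and the derivative with respect to the highest
variable is Ritt's separant. Our final comparison of coefficients parallels
the computation behind \cite[Lem.~3.6(2)]{HS}. Lemma~\ref{telescope} is the
known existence of telescopers for hyperexponential functions
\cite{AZ,BCCLX}, for which we include a proof. We know of no earlier proof of
the general criterion that avoids Galois theory. For $\gamma$ itself,
\cite{Arreche} reports that \cite{JRR} contains an analytic and a
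differential-algebraic proof; we have not compared these with ours.

In \S\ref{prelim} we fix terminology and prove a standard lemma. In
\S\ref{section:main} we state the criterion and apply it to $\gamma$. Its two
implications, Propositions~\ref{sufficient} and~\ref{necessary}, are proved in
\S\ref{section:proofs}.

\section{Preliminaries}\label{prelim}

All fields have characteristic zero. A \emph{$\Delta$-field} is a field with a
pair $\Delta=\{\delta,\partial\}$ of commuting derivations. Let $K\subseteq M$
be an extension of $\Delta$-fields, and write $M^\delta$ for the kernel of
$\delta$ on $M$. Since the derivations commute,
\begin{equation}\label{eq:log}
\delta\Bigl(\frac{\partial a}{a}\Bigr)=\partial\Bigl(\frac{\delta a}{a}\Bigr)
\qquad(a\in M^\times).
\end{equation}
An element $y\in M$ is \emph{$\partial$-algebraic} over $K$ if
$y,\partial y,\partial^2y,\dots$ are algebraically dependent over $K$, and
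\emph{$\partial$-transcendental} otherwise. For a polynomial $P$ in variables
$Y_0,Y_1,\dots$, we write $\deg P$ for its total degree and $D_jP$ for its
partial derivative with respect to $Y_j$.

\begin{lem}\label{finite}
An element $y\in M$ is $\partial$-algebraic over $K$ if and only if it lies in
a finitely generated field extension $N\subseteq M$ of $K$ with
$\partial N\subseteq N$. In that case $N$ can be chosen to contain $\delta y$.
\end{lem}

\begin{proof}
If $N$ exists, then all the $\partial^jy$ lie in a field of finite
transcendence degree over $K$, so they are algebraically dependent.

Conversely, take a nonzero relation $P(y,\dots,\partial^ny)=0$ over $K$ of
least degree, with $Y_n$ occurring in $P$. By minimality,
$(D_nP)(y,\dots,\partial^ny)\neq0$. Applying $\partial$ and $\delta$ to the
relation therefore shows that $\partial^{n+1}y$ and $\partial^n\delta y$,
respectively, lie in
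\[
N=K(y,\dots,\partial^ny,\ \delta y,\dots,\partial^{n-1}\delta y).
\]
Hence $\partial N\subseteq N$ and $y,\delta y\in N$.
\end{proof}

\section{Main Result}\label{section:main}

Let $F$ be a field with a derivation $\partial$. We make $F(x)$ a
$\Delta$-field by putting $\delta F=0$, $\delta x=1$ and $\partial x=0$.

\begin{thm}\label{main}
Let $K=F(x)$, and let $M$ be a $\Delta$-field extension of $K$ with
$M^\delta=F$. Let $p\in K$, and let $\eta\in M$ satisfy
$\delta^2\eta=p\,\delta\eta$ and $\delta\eta\neq0$. Then $\eta$ is
$\partial$-transcendental over $K$ if and only if both of the following hold:
\begin{enumerate}
\item\label{c1} there is no $q\in K$ with $\delta q=\partial p$;
\item\label{c2} there is no $\rho\in K$ with $\delta\rho+p\rho=1$.
\end{enumerate}
The ``if'' part holds for an arbitrary extension $K\subseteq M$ of
$\Delta$-fields.
\end{thm}

\begin{proof}
The ``if'' part is Proposition~\ref{sufficient}, and the ``only if'' part is
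Proposition~\ref{necessary}.
\end{proof}

In \cite[Thm.~3.2]{Arreche}, $F$ is differentially closed and $M$ is a
parameterized Picard-Vessiot extension of $K$. Such an extension satisfies
$M^\delta=F$ by definition, so that result is a special case of
Theorem~\ref{main}. The last sentence of Theorem~\ref{main} also contains
\cite[Cor.~3.3]{Arreche}. The ``only if'' part does need a hypothesis on
constants: take $p=0$ and $\eta=x+c$, where $\delta c=0$ and $c$ is
$\partial$-transcendental over $K$.

The two conditions are checked for $\gamma$ as in \cite{Arreche}.

\begin{proof}[Proof of Theorem~\ref{gamma}]
Take $K=\mathbb{C}(t)(x)$, $\partial=\frac{\partial}{\partial t}$ and
$p=\frac{t-1}{x}-1$, and let $M$ be the field of meromorphic germs at
$(t,x)=(1,1)$. Condition~\eqref{c1} holds because $\partial p=1/x$ has a
nonzero residue. Suppose that $\rho\in K$ satisfies $\delta\rho+p\rho=1$. A
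pole of $\rho$ at a finite point $x\neq0$ would give a pole of the left side.
If the expansion of $\rho$ at $0$ begins with $cx^m$, where $c\neq0$, then that
of the left side begins with $(m+t-1)cx^{m-1}$, so $m=1$. Thus $\rho$ is a
polynomial in $x$ of positive degree. The left side is then a polynomial of the
same degree, which is absurd. So \eqref{c2} holds, and the last sentence of
Theorem~\ref{main} applies.
\end{proof}

\section{Proofs}\label{section:proofs}

Throughout this section, $p\in K$ and $\eta\in M$ satisfy
$\delta^2\eta=p\,\delta\eta$ and $\delta\eta\neq0$.

\begin{prop}\label{sufficient}
Let $K\subseteq M$ be any extension of $\Delta$-fields. If \eqref{c1} and
\eqref{c2} hold, then $\eta$ is $\partial$-transcendental over $K$.
\end{prop}

\begin{proof}
Suppose that $\eta$ is $\partial$-algebraic over $K$. By Lemma~\ref{finite}, so
is $r=\eta/\delta\eta$, say with $r,\dots,\partial^mr$ algebraically dependent.
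We have $\delta r=1-pr$, and hence $\delta\partial^jr=\partial^j(1-pr)$.
Accordingly, extend $\delta$ to a derivation of $A=K[Y_0,\dots,Y_m]$ by
\begin{equation}\label{eq:delta}
\delta Y_0=1-pY_0,\qquad
\delta Y_j=-pY_j-\sum_{i=1}^{j}\binom ji(\partial^ip)\,Y_{j-i}\quad(j\geq1).
\end{equation}
The evaluation map $Y_j\mapsto\partial^jr$ commutes with $\delta$, so its
kernel $I$ is a nonzero proper ideal of $A$ with $\delta I\subseteq I$. We will
study the conditions
\begin{equation}\label{eq:darboux}
0\neq P\in A,\qquad \deg P\leq k,\qquad \delta P+kpP=0.
\end{equation}

\emph{Step 1: \eqref{eq:darboux} has a solution for some integer $k\geq1$.}
Order the monomials by degree, and then lexicographically with
$Y_m>\dots>Y_0$. By \eqref{eq:delta}, if $\mu$ is a monomial of degree $k$, then
$\delta\mu+kp\mu$ involves only monomials smaller than $\mu$. Choose a nonzero
$P\in I$ whose leading monomial $\mu$ is as small as possible, and scale it so
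that $\mu$ has coefficient $1$. Put $k=\deg P=\deg\mu$; then $k\geq1$ because
$I$ is proper. The polynomial $\delta P+kpP$ lies in $I$ and involves only
monomials smaller than $\mu$, so it is zero.

\emph{Step 2: \eqref{eq:darboux} has a solution for $k=1$.}
Take the least $k\geq1$ for which there is a solution $P$; we no longer require
$P\in I$. If $P$ were in $K$, then \eqref{eq:log} would give
$\delta(\partial P/P)=-k\,\partial p$, contrary to \eqref{c1}. So there is a
highest variable $Y_n$ occurring in $P$. On the $\delta$-stable ring
$K[Y_0,\dots,Y_n]$ we have
\[
D_n\delta-\delta D_n=-pD_n,
\]
since both sides are derivations that vanish on $K$ and on $Y_0,\dots,Y_{n-1}$
and send $Y_n$ to $-p$. Applying $D_n$ to $\delta P+kpP=0$ therefore gives
\[
\delta(D_nP)+(k-1)\,p\,D_nP=0.
\]
As $D_nP\neq0$ and $\deg D_nP\leq k-1$, the minimality of $k$ forces $k=1$.

\emph{Step 3: comparison of coefficients.}
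We now have $P=c_nY_n+\dots+c_0Y_0+c$ with coefficients in $K$, $c_n\neq0$, and
$\delta P+pP=0$. The coefficient of $Y_n$ in this equation gives
$\delta c_n=0$, so after dividing by $c_n$ we may assume that $c_n=1$. If
$n\geq1$, the coefficient of $Y_{n-1}$ gives $\delta c_{n-1}=n\,\partial p$,
contrary to \eqref{c1}. If $n=0$, the constant term gives $1+\delta c+pc=0$, so
$\rho=-c$ contradicts \eqref{c2}.
\end{proof}

For the converse, we assume from now on that $K=F(x)$ and $M^\delta=F$.

\begin{lem}\label{telescope}
Let $y\in M$ and $v=\delta y\neq0$. If $\delta v/v$ and $\partial v/v$ lie in
$K$, then $y$ is $\partial$-algebraic over $K$.
\end{lem}

\begin{proof}
Choose a nonzero $Q\in F[x]$ such that $Q\,\delta v/v$ and $Q\,\partial v/v$ lie
in $F[x]$, and an integer $e\geq1$ bounding the degrees of these three
polynomials. For $m\geq0$, the $F$-vector space
\[
V_m=\{gQ^{-m}v \mid g\in F[x],\ \deg g\leq me\}
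\]
has dimension $me+1$ and is contained in $V_{m+1}$. For $D\in\Delta$ we have
\[
D(gQ^{-m}v)=\bigl(Q\,Dg-mg\,DQ+gQ\,Dv/v\bigr)\,Q^{-m-1}v,
\]
so $DV_m\subseteq V_{m+1}$. In particular, the $e+2$ elements
$v,\partial v,\dots,\partial^{e+1}v$ lie in $V_{e+1}$. Since $\delta$ is
$F$-linear with kernel $F$, we have $\dim\delta V_e\geq e^2$, and hence
$\dim(V_{e+1}/\delta V_e)\leq e+1$. Thus there is a relation
\[
\sum_{j=0}^nc_j\partial^jv=\delta h,\qquad
c_j\in F,\quad c_n=1,\quad h\in V_e\subseteq Kv.
\]
It follows that $\sum_jc_j\partial^jy-h\in M^\delta=F$, so $\partial^ny$ lies in
$N=K(v,y,\dots,\partial^{n-1}y)$. Therefore $y\in N$ and
$\partial N\subseteq N$, and Lemma~\ref{finite} applies.
\end{proof}

\begin{prop}\label{necessary}
If \eqref{c1} or \eqref{c2} fails, then $\eta$ is $\partial$-algebraic over $K$.
\end{prop}

\begin{proof}
Put $u=\delta\eta$ and $w=\partial u/u$. Then $\delta u/u=p$, and
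$\delta w=\partial p$ by \eqref{eq:log}.

If $\delta q=\partial p$ for some $q\in K$, then $w-q\in F$. Hence $w\in K$, and
Lemma~\ref{telescope} applies to $y=\eta$.

Otherwise $\partial p\neq0$, and $\delta\rho+p\rho=1$ for some $\rho\in K$.
Lemma~\ref{telescope} now applies to $y=w$, so $w$ lies in a field $N$ as in
Lemma~\ref{finite}. The field $N(u)$ is also finitely generated over $K$, and it
is stable under $\partial$ because $\partial u=wu$. Finally,
$\delta(\rho u)=u=\delta\eta$, so $\eta\in\rho u+F\subseteq N(u)$. By
Lemma~\ref{finite}, $\eta$ is $\partial$-algebraic over $K$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AZ} G.~Almkvist and D.~Zeilberger, \emph{The method of differentiating
under the integral sign}, J. Symbolic Comput. \textbf{10} (1990), 571--591.

\bibitem{Arreche} C.~E. Arreche, \emph{A Galois-theoretic proof of the
differential transcendence of the incomplete Gamma function}, J. Algebra
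\textbf{389} (2013), 119--127; arXiv:1304.1917.

\bibitem{BCCLX} A.~Bostan, S.~Chen, F.~Chyzak, Z.~Li and G.~Xin, \emph{Hermite
reduction and creative telescoping for hyperexponential functions}, Proceedings
of ISSAC 2013; arXiv:1301.5038.

\bibitem{Cassidy} P.~J. Cassidy, \emph{Differential algebraic groups}, Amer. J.
Math. \textbf{94} (1972), 891--954.

\bibitem{CS} P.~J. Cassidy and M.~F. Singer, \emph{Galois theory of
parameterized differential equations and linear differential algebraic groups},
IRMA Lect. Math. Theor. Phys. \textbf{9} (2007), 113--155; arXiv:math/0502396.

\bibitem{HMO} C.~Hardouin, A.~Minchenko and A.~Ovchinnikov, \emph{Calculating
differential Galois groups of parametrized differential equations, with
applications to hypertranscendence}, Math. Ann. \textbf{368} (2017), 587--632;
arXiv:1505.07068.

\bibitem{HS} C.~Hardouin and M.~F. Singer, \emph{Differential Galois theory of
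linear difference equations}, Math. Ann. \textbf{342} (2008), 333--377;
arXiv:0801.1493.

\bibitem{Holder} O.~H\"older, \emph{Ueber die Eigenschaft der Gammafunction
keiner algebraischen Differentialgleichung zu gen\"ugen}, Math. Ann.
\textbf{28} (1887), 1--13.

\bibitem{JRR} J.~Johnson, G.~M. Reinhart and L.~A. Rubel, \emph{Some
counterexamples to separation of variables}, J. Differential Equations
\textbf{121} (1995), 42--66.

\bibitem{Ostrowski} A.~Ostrowski, \emph{Neuer Beweis des H\"olderschen Satzes,
da{\ss} die Gammafunktion keiner algebraischen Differentialgleichung gen\"ugt},
Math. Ann. \textbf{79} (1919), 286--288.

\bibitem{Singer} M.~F. Singer, \emph{Linear algebraic groups as parameterized
Picard-Vessiot Galois groups}, J. Algebra \textbf{373} (2013), 153--161.

\end{thebibliography}

\end{document}
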